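\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{var}

\title{On the exponential rate of the pressure at zero temperature: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Leplaideur and Mengue: if the Aubry set of a Lipschitz potential is a subshift of finite type, then the gap between the pressure and its asymptote has an exact exponential rate. Replacing the potential by its maximum on long cylinders changes the pressure by no more than a small rescaling of the temperature does. For the new potential the theorem follows from the characteristic equation of a matrix.

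The same comparison identifies the rate as a max-plus eigenvalue. The proof applies to all potentials with summable variations.
\end{abstract}

\section{Introduction}

\subsection{Background}

This paper is about the \emph{pressure at low temperature}. For a mixing subshift of finite type $(X,\s)$ and a continuous potential $A:X\to\R$, the pressure at inverse temperature $\be$ is
$$P(\be A):=\sup_{\mu}\left\{h_\mu(\s)+\be\int A\,d\mu\right\},$$
where $\mu$ runs over the invariant probabilities. Let $m(A)$ be the largest value of $\int A\,d\mu$, and let $h$ be the largest entropy of a measure attaining it. The gap $P(\be A)-\be m(A)-h$ tends to $0$ as $\be\to+\infty$, and one would like to know how fast.

Locally constant potentials lead to finite matrices, and their low-temperature behaviour is well understood (see \cite{Bremont,CGU,GT,JP}). Explicit computations are also available for some potentials of Walters type \cite{BLM,BGT}. For H\"older potentials, Kucherenko and Quas \cite{KQ} showed that the gap may decay arbitrarily slowly, and that it decays at most exponentially fast unless it vanishes identically. Leplaideur \cite{Lep} gave a lower bound for the rate in terms of the components of the Aubry set.

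Leplaideur and Mengue \cite[Theorem A]{LM} proved that an exact exponential rate exists when the Aubry set is a subshift of finite type, and they computed it. Our purpose is to give a simpler proof of that result. Their second theorem, on perturbations of Walters potentials, is a separate statement and is not treated here.

\subsection{Settings and results}

Let $X\subseteq\{0,\dots,D\}^{\N}$ be the one-sided subshift defined by an aperiodic transition matrix, and let $\s$ be the shift. We fix $\theta\in(0,1)$ and use the metric $d(x,y)=\theta^{\min\{i\ge0\,:\,x_i\ne y_i\}}$. An $n$-cylinder is a non-empty set obtained by prescribing the first $n$ letters. We write $S_n(A)=A+\dots+A\circ\s^{n-1}$ and, for $n\geq 0$,
$$\var_n:=\sup\{|A(x)-A(y)|\ :\ x_i=y_i\text{ for }0\le i<n\}.$$
The potential has \emph{summable variations} if $\sum_n\var_n<\infty$. This is the case if $A$ is Lipschitz, since then $\var_n\le Lip(A)\theta^n$. As in \cite{LM}, we work with $A\le 0$ and $m(A)=0$.

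\begin{definition}
The \textbf{Ma\~n\'e potential} of $A$ is
$$S(x,y):=\lim_{\delta\to0}\ \sup\{S_n(A)(z)\ :\ n\ge1,\ \s^n(z)=y,\ d(x,z)<\delta\},$$
and the \textbf{Aubry set} is $\Om:=\{x\in X: S(x,x)=0\}$.
\end{definition}

Since $S(x,x)\le A(x)\le0$, the potential vanishes on $\Om$. If $\Om=X$, then $A\equiv0$ and the gap is identically zero, so that its rate is $-\infty$. We leave this trivial case aside.

\begin{maintheorem}\label{theoA}
Let $A\le0$ be Lipschitz, or more generally have summable variations, with $m(A)=0$. Assume that $\Om\neq X$ is a subshift of finite type, and let $h$ be its topological entropy. Then
$$\ga:=\lim_{\be\to+\infty}\frac1\be\log\bigl(P(\be A)-h\bigr)$$
exists, and $-\infty<\ga<0$.
\end{maintheorem}

We also recover the value of $\ga$ found in \cite{LM}. Let $\Sigma_1,\dots,\Sigma_k$ be those irreducible components of $\Om$ which have entropy $h$. Choose any points $x^j\in\Sigma_j$ and set
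\begin{equation}\label{eq-aij}
a_{ij}:=\sup\bigl\{S(x^j,y)+A(y)\ :\ y\in\s^{-1}(\Sigma_i)\setminus\Sigma_i\bigr\},\qquad 1\le i,j\le k.
\end{equation}

\begin{proposition}\label{prop-value}
Under the assumptions of Theorem \ref{theoA}, the $a_{ij}$ are finite and
$$\ga=\Lambda(a):=\max_{1\le p\le k}\ \max_{i_1,\dots,i_p}\frac{a_{i_1i_2}+a_{i_2i_3}+\dots+a_{i_pi_1}}{p}.$$
\end{proposition}

The maximal cycle mean $\Lambda(a)$ is the unique max-plus eigenvalue of the matrix $(a_{ij})$, by \cite[Th.~3.23]{BCOQ}. This is how the result is phrased in \cite{LM}; our proofs do not use max-plus theory.

\subsection{Plan of the paper}

In Section \ref{sec-prelim} we compare $A$ with a locally constant potential $B$. The key statement is Lemma \ref{lem-approx}. In Section \ref{sec-A} we obtain the rate for $B$ and deduce Theorem \ref{theoA}. Section \ref{sec-value} proves Proposition \ref{prop-value}, and is not needed for Theorem \ref{theoA}.

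\subsection{Motivations and related arguments}

The proof in \cite{LM} extracts calibrated subactions from the eigenfunctions of the transfer operator, and represents them by the Ma\~n\'e potential. It then matches the Ma\~n\'e classes with the irreducible components of $\Om$, applies Laplace's method on each component and eliminates the components of small entropy. The limit exists in the end because a max-plus eigenvalue is unique. The proof of Theorem \ref{theoA} below needs none of these steps.

Approximating $A$ may look hopeless, since a uniform error $\eps$ can move the pressure by $\be\eps$, while the gap is exponentially small. The new point is that, when $\Om$ is of finite type, the error on $\int A\,d\mu$ is small \emph{relative to} $\int A\,d\mu$, uniformly in $\mu$. A relative error only rescales $\be$.

The other ingredients have known antecedents. Lemma \ref{lem-visits} is in the spirit of the locking estimates for periodic orbits \cite{YH,BZ} and of separating subactions \cite{GLT}. Using algebraic relations for locally constant potentials goes back to Br\'emont \cite{Bremont}. Lemma \ref{lem-newton} is the classical Newton polygon argument, and is close to a lemma of Jenkinson and Pollicott \cite[Lemma 3.1]{JP}. The matrix computation in Section \ref{sec-value} is of the kind found in \cite{ABG,CGU}, and identity \eqref{eq-pair} is the finite-dimensional form of the central identity of \cite{LM}. We prove all these statements here. Only the textbook facts on non-negative matrices recalled in Subsection \ref{ssec-graph} are taken for granted.

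\section{Auxiliary results}\label{sec-prelim}

From now on the assumptions of Theorem \ref{theoA} hold. As $\Om$ is of finite type, there is $\ell\ge2$ such that the union $F$ of the $\ell$-cylinders disjoint from $\Om$ satisfies
$$\Om=\{x\in X\ :\ \s^t(x)\notin F\text{ for all }t\ge0\}.$$

\subsection{Each forbidden word has a cost}

\begin{lemma}\label{lem-visits}
There is $C>0$ such that $S_n(\one_F)\le C\,(1+|S_n(A)|)$ on $X$ for every $n\geq 1$.
\end{lemma}

\begin{proof}
Let $x\in F$. Since $S(x,x)<0$, there are $c>0$ and a $q$-cylinder $U\ni x$, with $q\geq1$, such that $S_n(A)(z)\le-2c$ whenever $n\ge1$, $z\in U$ and $\s^n(z)=x$. Increasing $q$, we may assume that $\sum_{t>q}\var_t\le c$.

Suppose that $z$ and $\s^n(z)$ both lie in $U$, with $n\geq 1$. The point $z':=z_0\dots z_{n-1}x$ of $X$ has the same first $n+q$ letters as $z$. Hence $z'\in U$ and
$$S_n(A)(z)\le S_n(A)(z')+c\le-c.$$
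So each return to $U$ costs at least $c$. As $A\le0$, this gives $S_n(\one_U)\le1+|S_n(A)|/c$ on $X$. Cover the compact set $F$ by finitely many such cylinders and add the inequalities.
\end{proof}

\subsection{Approximation with a small relative error}

\begin{lemma}\label{lem-approx}
Let $0<\eps<1$, and let $B(x)$ be the maximum of $A$ on the $N$-cylinder containing $x$. Then $A\le B\le 0$ and, if $N$ is large enough,
\begin{equation}\label{eq-approx}
S_n(A)\le S_n(B)\le(1-\eps)S_n(A)+\eps\qquad\text{on $X$, for every }n\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Only the last inequality needs a proof. Let $\tau(x)\in\{0,1,\dots,\infty\}$ be the first time the orbit of $x$ lies in $F$. If $1\le t=\tau(x)<\infty$, choose $\omega\in\Om$ in the $\ell$-cylinder of $\s^{t-1}(x)$. The orbit of $x_0\dots x_{t-2}\,\omega$ avoids $F$, so this point is in $\Om$, and it shares its first $t$ letters with $x$. Since $A$ vanishes on $\Om$, we get $|A(x)|\le\var_{\tau(x)}$. This bound also holds if $\tau(x)$ is $0$ or $\infty$, with $\var_\infty:=0$. As $B\le0$, it follows that
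$$B(x)-A(x)\le\min(\var_N,\var_{\tau(x)}).$$

Cut the orbit segment $z,\dots,\s^{n-1}(z)$ just after each visit to $F$. This produces at most $1+S_n(\one_F)(z)$ pieces. Along each piece, $\tau$ is either infinite or decreases by one at each step. So the sum of $B-A$ along a piece is at most
$$\eta_N:=\sum_{t\ge0}\min(\var_N,\var_t).$$
By Lemma \ref{lem-visits}, $S_n(B)-S_n(A)\le(1+C)\,\eta_N\,(1-S_n(A))$. Finally, $\eta_N\to0$ by dominated convergence, so $(1+C)\eta_N\le\eps$ for large $N$.
\end{proof}

\section{Proof of Theorem \ref{theoA}}\label{sec-A}

Fix $\eps\in(0,1)$, and take $N\ge\ell$ and $B$ as in Lemma \ref{lem-approx}.

\subsection{The matrix of $B$}\label{ssec-graph}

Let $G$ be the strongly connected graph whose vertices are the words of $X$ of length $N-1$, and whose edges are the words of length $N$, each going from its prefix to its suffix. Points of $X$ are the infinite paths in $G$, and $B$ is a weight $B(uv)\le 0$ on the edges $uv$. Set $M_\be(u,v):=e^{\be B(uv)}$ if $uv$ is an edge, and $M_\be(u,v):=0$ otherwise.

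We use the following classical facts, in which $\rho$ is the spectral radius (see \cite[Ch.~4]{LiMa} and \cite{PP}).
\begin{itemize}
\item An irreducible non-negative matrix $M$ has positive left and right eigenvectors for $\rho(M)$. If $0\le M'\le M$ and $M'\ne M$, then $\rho(M')<\rho(M)$.
\item The entropy of the shift on a finite graph is $\log\rho$ of its adjacency matrix. It is the largest of the entropies of its strongly connected components (we only count components which contain an edge).
\item $P(\be B)=\log\lambda_\be$, where $\lambda_\be:=\rho(M_\be)$.
\end{itemize}

As $\be\to+\infty$, $M_\be$ decreases to the adjacency matrix $M_\infty$ of the subgraph $G_0$ of edges of weight zero. Let $G_\Om\subseteq G_0$ be the subgraph formed by the words occurring in $\Om$. Since $N\ge\ell$, its infinite paths are the points of $\Om$. A closed path of length $p$ in $G_0$ defines a periodic point $z$, and \eqref{eq-approx} applied to large multiples of $p$ forces $S_p(A)(z)=0$. Thus $S(z,z)=0$, that is, $z\in\Om$. Therefore
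\begin{equation}\label{eq-comp}
\text{$G_0$ and $G_\Om$ have the same strongly connected components.}
\end{equation}
In particular $\rho(M_\infty)=e^h$, and $G_0\ne G$ because $\Om\ne X$. So the continuous function
$$g(\be):=\lambda_\be-e^h$$
is positive and tends to $0$.

\subsection{The rate for $B$}

\begin{lemma}\label{lem-newton}
The function $\frac1\be\log(P(\be B)-h)$ converges to some $\ga_B\in(-\infty,0)$.
\end{lemma}

\begin{proof}
Expand $\det\bigl((e^h+g)I-M_\be\bigr)$, which is a monic polynomial in $g$, and collect like terms. This gives a relation
$$\sum_{(n,r)\in J}c_{n,r}\,g(\be)^n e^{r\be}=0,$$
where $J\subset\N\times\R$ is finite and non-empty, and the $c_{n,r}$ are non-zero constants. In a vanishing sum of $\#J$ terms, the largest modulus is at most $\#J$ times the second largest. So there is a constant $K$ such that, for each $\be$, two distinct elements $(n,r)$ and $(n',r')$ of $J$ satisfy
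$$|(n-n')\log g(\be)+(r-r')\be|\le K.$$
For large $\be$ this forces $n\ne n'$. Then $\frac1\be\log g(\be)$ lies within $K/\be$ of one of the finitely many numbers $(r'-r)/(n-n')$. By continuity, it is the same number $\ga_B$ for all large $\be$. Hence $\log g(\be)=\be\ga_B+O(1)$, and $\ga_B<0$ because $g(\be)\to0$. To finish, note that $P(\be B)-h=\log(1+e^{-h}g(\be))\sim e^{-h}g(\be)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{theoA}}

Integrate \eqref{eq-approx} against an invariant probability $\mu$, divide by $n$ and let $n\to\infty$. We get $\int A\,d\mu\le\int B\,d\mu\le(1-\eps)\int A\,d\mu$. By the definition of the pressure, for all $\be>0$,
$$P(\be A)\le P(\be B)\le P\bigl((1-\eps)\be A\bigr).$$
The second inequality shows that $P(\be A)>h$ for all $\be>0$. Let $\underline\ga$ and $\overline\ga$ be the lower and upper limits of $\frac1\be\log(P(\be A)-h)$. Lemma \ref{lem-newton} gives
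\begin{equation}\label{eq-squeeze}
\overline\ga\le\ga_B\le(1-\eps)\,\underline\ga.
\end{equation}
So $-\infty<\underline\ga\le\overline\ga<0$, and letting $\eps\to0$ yields $\underline\ga=\overline\ga$. \qed

\section{Proof of Proposition \ref{prop-value}}\label{sec-value}

We keep $\eps$, $B$ and $G$ as above. We write $f\lesssim f'$ if $f/f'$ stays bounded as $\be\to+\infty$, and $f\asymp f'$ if moreover $f'\lesssim f$. The bounds may depend on $B$.

\subsection{The costs in the graph}

By \eqref{eq-comp}, $\Sigma_1,\dots,\Sigma_k$ are the shifts on the components $G_1,\dots,G_k$ of $G_0$ which have entropy $h$. Let $E_i$ be the set of edges of $G$ which end at a vertex of $G_i$ but are not edges of $G_i$. It is non-empty, since $G\ne G_i$ is strongly connected. Let $s_j(v)$ be the largest total weight of a path, possibly empty, from a vertex of $G_j$ to $v$. It is attained, because erasing a loop does not decrease the weight. Set
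$$b_{ij}:=\max_{uv\in E_i}\bigl[s_j(u)+B(uv)\bigr]\in\R.$$

This is exactly the quantity \eqref{eq-aij} with $B$ in place of $A$. Indeed, a point $y\in\s^{-1}(\Sigma_i)\setminus\Sigma_i$ is an edge $uv\in E_i$ followed by an infinite path in $G_i$, and the Ma\~n\'e potential of $B$ at $(x^j,y)$ is $s_j(u)$. To see the latter, note that any point close to $x^j$ starts at a vertex of $G_j$. Conversely, a path can follow $x^j$ as long as we wish and then reach any vertex of $G_j$ at no cost.

Now $S(x^j,y)+A(y)$ is a limit of suprema of sums $S_{n+1}(A)(z)$, taken over pairs $(n,z)$ which do not depend on the potential. So \eqref{eq-approx} gives
$$a_{ij}\le b_{ij}\le(1-\eps)a_{ij}+\eps.$$
Thus the $a_{ij}$ are finite, and $\Lambda(b)\to\Lambda(a)$ as $\eps\to0$. Also $\ga_B\to\ga$ by \eqref{eq-squeeze}. It remains to prove that $\ga_B=\Lambda(b)$.

\subsection{The Perron eigenvector}

Let $H>0$, depending on $\be$, satisfy
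\begin{equation}\label{eq-eigen}
\lambda_\be H(v)=\sum_u H(u)M_\be(u,v),
\end{equation}
and let $H_j$ be its maximum over the vertices of $G_j$.

\begin{lemma}\label{lem-vector}
For each vertex $v$ we have $H(v)\asymp W(v):=\max_{1\le j\le k}H_j\,e^{\be s_j(v)}$.
\end{lemma}

\begin{proof}
For a path $\pi$ ending at $v$, let $\pi_0$, $|\pi|$ and $B(\pi)$ be its first vertex, its length and its weight. By \eqref{eq-eigen}, $H(v)\ge\lambda_\be^{-|\pi|}e^{\be B(\pi)}H(\pi_0)$. Each vertex of $G_j$ is joined to $v$ by a fixed path of weight $s_j(v)$, and $\lambda_\be$ is bounded. Hence $W(v)\lesssim H(v)$.

Let $T$ be the set of vertices of $G_1\cup\dots\cup G_k$. On $T$ we have $H\le W$, so let $v\notin T$. Let $Q_\be$ be the restriction of $M_\be$ to the vertices outside $T$. All components of $G_0$ of entropy $h$ have been removed, so $\rho(Q_\infty)<e^h$. Fix $\be_0$ with $\rho(Q_{\be_0})<e^h$. For $\be\ge\be_0$ we have $\lambda_\be^{-n}Q_\be^n\le e^{-nh}Q_{\be_0}^n\to0$. Iterating \eqref{eq-eigen} at the vertices outside $T$ therefore gives
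$$H(v)=\sum_\pi\lambda_\be^{-|\pi|}e^{\be B(\pi)}H(\pi_0),$$
where $\pi$ runs over the paths to $v$ which start in $T$ and then stay outside $T$. If $\pi_0\in G_j$, then
$$e^{(\be-\be_0)B(\pi)}H(\pi_0)\le e^{(\be-\be_0)s_j(v)}H_j\le e^{-\be_0s_j(v)}\,W(v).$$
Hence $H(v)\lesssim W(v)\sum_\pi e^{-h|\pi|+\be_0B(\pi)}$. This series does not depend on $\be$, and it converges by the choice of $\be_0$.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop-value}}

Let $\xi>0$ be a right eigenvector of the adjacency matrix of $G_i$ for the eigenvalue $e^h$. Multiply \eqref{eq-eigen} by $\xi(v)$ and sum over the vertices $v$ of $G_i$. The edges of $G_i$ contribute $e^h\sum_{u\in G_i}H(u)\xi(u)$ to the right-hand side, so
\begin{equation}\label{eq-pair}
g(\be)\sum_{v\in G_i}H(v)\xi(v)=\sum_{uv\in E_i}H(u)\,e^{\be B(uv)}\,\xi(v).
\end{equation}
By Lemma \ref{lem-vector}, this reads
$$g(\be)\,H_i\asymp\max_{1\le j\le k}e^{\be b_{ij}}H_j,\qquad 1\le i\le k.$$
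Multiply the inequalities $e^{\be b_{ij}}H_j\lesssim g(\be)H_i$ along a cycle of mean $\Lambda(b)$. The $H_i$ cancel, and we get $e^{\be\Lambda(b)}\lesssim g(\be)$. Conversely, for each $\be$, send each $i$ to an index $j$ attaining the maximum. This map has a cycle of length at most $k$, whose mean is at most $\Lambda(b)$. Multiplying along it gives $g(\be)\lesssim e^{\be\Lambda(b)}$. Hence $\ga_B=\Lambda(b)$. \qed

\end{document}
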